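\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\newcommand{\fg}{\mathrm{mod}\text{-}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

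\title[Decidability over tubular algebras]{A short proof of decidability for modules over tubular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gregory's theorem that a tubular algebra over a recursive algebraically closed field has decidable theory of modules. We show that a sentence which fails in some module already fails in one of an explicit list of modules, in which it can be evaluated by linear algebra over $k[t]_{(t)}$. The proof uses only the Baur--Monk theorem and standard facts about sheaves on weighted projective lines. It applies to every algebra derived equivalent to a tubular algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A ring $R$ has decidable theory of modules if some algorithm determines which first order sentences hold in every $R$-module. For finite-dimensional algebras this property appears to be governed by representation type. Baur \cite{Bau80} proved decidability for vector spaces with four subspaces, and Geisler \cite{Gei94} and Prest \cite{Pre85} extended his result to tame hereditary algebras. Prest \cite{Pre88} conjectured that, over a suitably recursive field, decidability is equivalent to tameness. The first non-domestic algebras for which this was confirmed were the tubular algebras of Ringel \cite{Rin84}.

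\begin{theorem*}[Gregory \cite{Gre21}]
Every tubular algebra over a recursive algebraically closed field has decidable theory of modules.
\end{theorem*}

The purpose of this paper is to give a simpler proof of this theorem.

Gregory's proof, the only earlier one that we know of, decides inclusions between compact open subsets of the Ziegler spectrum. It starts from the theorem of Reiten and Ringel \cite{RR06} that infinite-dimensional indecomposable modules have a slope. At a positive rational slope it uses the classification of indecomposable pure-injectives and determines their topology. On intervals of slopes it combines the work of Harland and Prest \cite{HP15} on irrational slopes with Presburger arithmetic. The slopes $0$ and $\infty$ are reduced, by one-point extensions and tilting, to decidability for tame hereditary algebras. All of this is then made effective.

We need none of these steps. Since the sentences true in all modules can be listed by listing proofs, it is enough to list the remaining sentences, and we do so by listing counterexamples. Put $V=k[t]_{(t)}$. A \emph{test module} is a right $V\otimes_kR$-module which is finitely generated over $V$, or the $k$-dual of such a left module. Test modules are described by finitely many matrices, so decidability follows from the next result, \ref{density}, which involves no effectivity.

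\begin{theorem*}
Let $R$ be a tubular algebra over an algebraically closed field. A sentence which holds in some $R$-module holds in a finite direct sum of test modules.
\end{theorem*}

To prove this we pass to the derived category, where no slope is special. The problem becomes that of replacing a cohomological functor which kills a morphism $g$, but not a morphism $f$, by one coming from $V$-modules. After finitely many cuts and one autoequivalence, the functor is represented by a quasi-coherent sheaf which is torsion or torsion-free. In each case we find either a coherent sheaf or a stalk functor which also kills $g$ but not $f$. Irrational slopes never arise.

Several ideas are borrowed. Searching simultaneously for proofs and for countermodels is standard in this subject; see \cite{Zie84} and \cite[Chapter 17]{Pre88}. That a pp-pair singles out finitely many slopes is a key observation of \cite{HP15} and \cite{Gre21}, and \cite[\S\S4, 8]{Gre21} shows, for positive finite slopes, that finite-dimensional, Pr\"ufer and adic modules supply enough counterexamples. Cutting along a split torsion pair and the structure of torsion objects are familiar from \cite{Rin79} and \cite{RR06}; see \cite{AHHK26} for a recent account. Changes of heart are used to study large modules and sheaves in \cite{AHK17a,AHK17b,KL20}. Describing coherent functors by single morphisms of a triangulated category goes back to Freyd \cite{Fre66}; see also \cite{Kra02}.

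\section{Background}

Throughout, $k$ is an algebraically closed field, $R$ is a finite-dimensional $k$-algebra and all functors are $k$-linear. Modules are right modules unless we say otherwise, $\fg\Lambda$ is the category of finitely generated modules over a ring $\Lambda$, and $N^*=\Hom_k(N,k)$.

\subsection{pp-pairs and the Baur--Monk theorem}

A \textbf{pp-formula} $\phi(x)$ is a formula $\exists\overline{y}\,(xa=\overline{y}b)$, where $a$ is a $1\times m$ matrix and $b$ is an $l\times m$ matrix over $R$. Its solution set $\phi(M)$ in a module $M$ is a $k$-subspace. A \textbf{pp-pair} $\phi/\psi$ is any pair of pp-formulas. It is \textbf{closed} on $M$ if $\phi(M)\subseteq\psi(M)$, and \textbf{open} otherwise. A pair is open on a direct sum exactly when it is open on one of the summands.

As $k$ is infinite, the index of $\phi(M)\cap\psi(M)$ in $\phi(M)$ is $1$ or infinite. So the Baur--Monk theorem takes the following form.

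\begin{theorem}[{\cite[Chapter 2]{Pre88}}]\label{BM}
Every sentence is equivalent, in all $R$-modules, to a boolean combination of sentences ``$\phi/\psi$ is open''.
\end{theorem}

The field $k$ is \textbf{recursive} if it comes with an enumeration making its operations recursive. In that case the axioms for $R$-modules, and hence the sentences true in all $R$-modules, can be effectively listed.

\subsection{Cohomological functors}\label{cohfun}

Let $\mathcal{T}$ be an essentially small triangulated category. A functor on $\mathcal{T}$ which takes triangles to long exact sequences is \textbf{homological} if it is covariant and \textbf{cohomological} if it is contravariant. Values are $k$-vector spaces unless another target is named.

Every cohomological functor $H$ is a filtered colimit $\varinjlim\Hom(-,X_i)$. Indeed, $H$ is the colimit of the functors $\Hom(-,X)$ over the category of pairs $(X,x)$ with $x\in H(X)$. This category is filtered: two pairs map to their direct sum, and parallel arrows $u,u'\colon(X,x)\to(Y,y)$ are equalised by lifting $y$ to the cone of $u-u'$.

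\subsection{Sheaves on weighted projective lines}\label{sheaves}

Our references are \cite{GL87} and, for quasi-coherent sheaves, \cite[\S2]{AHK17a}.

For $\lambda\in\PP^1(k)$ let $\ell_\lambda\in k[U_0,U_1]$ be a non-zero linear form vanishing at $\lambda$. A weighted projective line $\X$ is given by weights $p_1,\dots,p_r$ at distinct points $\lambda_1,\dots,\lambda_r$; the other points are \textbf{ordinary}. Its coordinate ring
\[\mathsf{S}=k[U_0,U_1,W_1,\dots,W_r]/(W_i^{p_i}-\ell_{\lambda_i}:1\leq i\leq r)\]
is graded by the abelian group with generators $\vec{x}_i=\deg W_i$ and $\vec{c}=\deg U_j$ and relations $p_i\vec{x}_i=\vec{c}$. Each degree is uniquely of the form $\vec{x}=\sum l_i\vec{x}_i+l\vec{c}$ with $0\leq l_i<p_i$, and
\begin{equation}\label{components}
\mathsf{S}_{\vec{x}}=W_1^{l_1}\cdots W_r^{l_r}\,k[U_0,U_1]_l.
\end{equation}

The category $\coh\X$ is the quotient of the category of finitely generated graded $\mathsf{S}$-modules by those of finite length. It is hereditary with finite-dimensional $\Hom$ and $\Ext$ spaces, and it is generated by the line bundles $\Oo(\vec{x})$. Every coherent sheaf is the direct sum of a vector bundle and a sheaf of finite length, and every non-zero vector bundle contains some $\Oo(\vec{x})$. Rank and degree are additive integer-valued functions. The sheaves of rank $0$ are those of finite length, and simple sheaves have positive degree.

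The category $\coh_0\X$ of finite length sheaves is a coproduct of uniserial categories (tubes), one for each $\lambda\in\PP^1(k)$. An indecomposable in it is determined by its top and its length. The simple sheaves at $\lambda$ are the composition factors of $\Oo(\vec{c})/\ell_\lambda\Oo$, each occurring once. They are permuted transitively by the twists $X\mapsto X(\vec{x})$, and there is only one if $\lambda$ is ordinary.

The category $\Qcoh\X$ is a hereditary locally noetherian Grothendieck category whose noetherian objects form $\coh\X$. An object is \textbf{torsion} if it is the union of its finite length subsheaves, and \textbf{torsion-free} if it has no simple subsheaf. We regard $\D:=\Db(\coh\X)$ as a full subcategory of $\Db(\Qcoh\X)$. For $Z\in\D$ the functor $\Hom(Z,-)$ commutes with filtered colimits of quasi-coherent sheaves. There is a twist $\tau$ for which \textbf{Serre duality}
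\[\Ext^1(X,M)^*\cong\Hom(M,\tau X)\]
holds whenever $X$ is coherent and $M$ is quasi-coherent.

We write $h^0\colon\D\to\coh\X$ for cohomology in degree $0$. The duality of vector bundles extends to a duality $(-)^\vee=\mathrm{R}\mathcal{H}om(-,\Oo)$ of the triangulated category $\D$. It exchanges $\coh_0\X$ and $(\coh_0\X)[-1]$, because the finite length sheaves are the cones of injections between bundles of equal rank, and the dual of such an injection is again one.

\subsection{Tubular algebras and phases}

Every object of $\D$ is a finite direct sum of objects $X[n]$ with $X\in\coh\X$ indecomposable. The \textbf{slope} of $X$ is $\mu(X)=\deg X/\rk X$, and the \textbf{phase} of $X[n]$ is
\[\ph X[n]=(n,\mu(X))\in\Z\times(\Q\cup\{\infty\}).\]
We order phases lexicographically and put $(n,q)+m=(n+m,q)$. The phases of an arbitrary object are those of its indecomposable summands. For a set $P$ of phases, $\D_P$ denotes the full subcategory of objects whose phases all lie in $P$.

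The next theorem, due to Geigle, Lenzing and Meltzer, is all that we use about tubular algebras. Recall that $\X$ is \textbf{tubular} if its weights are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.

\begin{theorem}\label{tubular}
If $R$ is a tubular algebra then $\Db(\fg R)$ is triangle equivalent to $\D=\Db(\coh\X)$ for a tubular $\X$. For every tubular $\X$ the following hold.
\begin{enumerate}[(i)]
\item If $X,Y\in\D$ are indecomposable and $\Hom(X,Y)\neq0$ then
\[\ph X\leq\ph Y\leq\ph X+1.\]
\item For each phase $\beta$ there is a triangle autoequivalence of $\D$ which induces an order-preserving permutation of the phases taking $\beta$ to $(0,\infty)$.
\end{enumerate}
\end{theorem}

For the equivalence see \cite[3.6]{LM96} and \cite[\S3]{GL87}. Part (i) is the semistability of indecomposable sheaves \cite[5.6]{GL87}, combined with Serre duality and the fact that $\tau$ preserves slopes. The autoequivalences in (ii) are shifts of the telescopic functors of \cite{LM93,LM00}.\footnote{Preservation of the order is automatic. The indecomposables of one phase form pairwise orthogonal tubes, and if $\ph X<\ph Y<\ph X+1$ then the Riemann--Roch formula gives a non-zero morphism from the tube of $X$ to $Y$. So $\ph X<\ph Y$ exactly when there is a path of non-zero morphisms between indecomposables from $X$ to $Y$, but none from $Y$ to $X$.}

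\section{Test modules and test functors}

In this section we carry out the only computation in the paper, and then translate pp-pairs into morphisms. Recall that $V=k[t]_{(t)}$.

\begin{definition}
A right or left $R$-module is \textbf{$V$-finite} if it underlies a $V\otimes_kR$-module which is finitely generated over $V$. A \textbf{test module} is a $V$-finite right $R$-module or the dual $N^*$ of a $V$-finite left $R$-module $N$.
\end{definition}

\begin{lemma}\label{effective}
Let $k$ be recursive. We can effectively list presentations of all test modules and, given such a presentation and a pp-pair, decide whether the pair is open on the module.
\end{lemma}

\begin{proof}
In the discrete valuation ring $V$ we can compute ring operations, valuations and exact quotients, and hence Smith normal forms. So we can find generators for the solutions of a homogeneous linear system over $V$, and decide inclusions between finitely generated submodules of $V^d$.

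A $V$-finite module $N=V^d/U$ is presented by generators of $U$ and one $d\times d$ matrix over $V$ for each element of a basis of $R$. The matrices must preserve $U$ and, modulo $U$, respect the unit and the multiplication table of $R$. These conditions are decidable, so the presentations can be listed.

Let $\phi$ be $\exists\overline{y}\,(xa=\overline{y}b)$ and let $\psi$ be $\exists\overline{y}\,(xa'=\overline{y}b')$. If $N$ is a right module, the preimages of $\phi(N)$ and $\psi(N)$ in $V^d$ are projections of solution sets of linear systems over $V$, so we can compare them. If $N$ is a left module, consider the maps $a\colon N^m\to N$ and $b\colon N^m\to N^l$. A functional $x$ lies in $\phi(N^*)$ exactly when $x\circ a$ factors $k$-linearly through $b$, that is, when $x$ vanishes on $a(\ker b)$. Thus $\phi/\psi$ is closed on $N^*$ exactly when $a'(\ker b')\subseteq a(\ker b)$. This is again an inclusion between $V$-submodules of $N$ for which we can find generators.
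\end{proof}

\begin{definition}
A \textbf{test functor} on a triangulated category is either a cohomological functor to $\fg V$, viewed as a functor to vector spaces, or a functor $F(-)^*$ where $F$ is a homological functor to $\fg V$.
\end{definition}

Test functors are cohomological, and composing one with a triangle equivalence gives another. For $X\in\D$, the functor $\Hom(-,X)$ is a test functor, with $t$ acting as zero.

If $H$ is a cohomological functor on $\Db(\fg R)$ then $H(R)$ is a right module over $\End(R_R)=R$. Every module $M$ arises in this way, from the functor $\Hom(-,M)$ computed in the derived category of all $R$-modules. If $H$ is a test functor then $H(R)$ is a test module.

\begin{lemma}\label{translate}
For each pp-pair $\phi/\psi$ there is a morphism $u$ in $\Db(\fg R)$ such that, for every cohomological functor $H$, the pair is closed on $H(R)$ if and only if $H(u)=0$.
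\end{lemma}

\begin{proof}
View the matrices defining $\phi$ as morphisms $a\colon R^m\to R$ and $b\colon R^m\to R^l$. Choose a triangle $Z\xrightarrow{w}R^m\xrightarrow{b}R^l\to Z[1]$, put $v_\phi=aw$, and let $u_\phi$ be the morphism from $R$ to the cone of $v_\phi$. For every $H$,
\[\phi(H(R))=H(a)^{-1}(\im H(b))=\ker H(v_\phi)=\im H(u_\phi).\]
Define $v_\psi$ in the same way. Then $\phi(H(R))\subseteq\psi(H(R))$ if and only if $H(v_\psi)H(u_\phi)=0$. So we may take $u=u_\phi v_\psi$.
\end{proof}

\section{Stalks, torsion sheaves and saturation}

In this section and the next, $\X$ is tubular. We prove three elementary facts about sheaves. The first is a form of Gabriel's description of Serre subcategories by supports \cite{Gab62}.

\begin{lemma}\label{stalk}
Let $\Ss$ be a Serre subcategory of $\coh\X$, and let $I$ and $J$ be coherent sheaves with $I\in\Ss$ and $J\notin\Ss$. There is an exact functor $L\colon\coh\X\to\fg V$ with $L(I)=0$ and $L(J)\neq0$.
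\end{lemma}

\begin{proof}
Suppose that $I$ has positive rank, so that $\Ss$ contains some $\Oo(\vec{x})$. For any $\vec{y}$ and large $n$, the sheaf $\Oo(\vec{y}-n\vec{c})$ embeds in $\Oo(\vec{x})$ by \eqref{components}, and $(U_0^n,U_1^n)\colon\Oo(\vec{y}-n\vec{c})^2\to\Oo(\vec{y})$ is an epimorphism. So $\Ss$ contains all line bundles and hence $J$, a contradiction. Thus $I$ has finite length.

Choose a simple sheaf $S$ which is not a composition factor of $I$. If $J$ has finite length then, as $J\notin\Ss$, we can and do choose $S$ among the composition factors of $J$. It is enough to find an exact functor $L$ which is non-zero on $S$ and on all line bundles, and zero on all other simple sheaves.

Sending a graded $\mathsf{S}$-module $N$ to the graded $k[U_0,U_1]$-module $\bigoplus_nN_{n\vec{c}}$ induces an exact functor $\pi\colon\coh\X\to\coh\PP^1$. By \eqref{components} it takes line bundles to line bundles, and $\Oo(\vec{c})/\ell_\lambda\Oo$ to the simple sheaf $k_\lambda$ at $\lambda$. Hence, for each $\lambda$, it takes one simple sheaf at $\lambda$ to $k_\lambda$ and kills the others. Let $S$ lie at $\lambda$, choose $\vec{x}$ with $\pi(S(\vec{x}))\neq0$, and let $L(X)$ be the stalk of $\pi(X(\vec{x}))$ at $\lambda$. This is a finitely generated module over $\Oo_{\PP^1,\lambda}\cong V$, and $L$ has the required properties.
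\end{proof}

The second is the well-known analogue of the fact that an indecomposable torsion abelian group is finite or divisible; compare \cite{Rin79} and \cite[\S3]{AHK17a}.

\begin{lemma}\label{indec}
An indecomposable torsion sheaf $M\in\Qcoh\X$ either is coherent or satisfies $\Ext^1(Z,M)=0$ for all coherent $Z$.
\end{lemma}

\begin{proof}
If $\Ext^1(Z,M)\neq0$ then Serre duality gives a non-zero morphism $M\to\tau Z$. Its image has finite length, so there is an epimorphism $e\colon M\to S$ with $S$ simple. Take a coherent $X\subseteq M$ of least length with $e|_X\neq0$. Then $X$ is indecomposable with top $S$.

If $Y\subseteq M$ is coherent and indecomposable with $e|_Y\neq0$, then $Y$ has top $S$ and is at least as long as $X$. So $X$ is a quotient of $Y$ and, since $\Hom(Y,S)$ is one-dimensional, $e|_Y$ factors through $e|_X$. Taking direct sums, $e|_Y$ factors through $e|_X$ for every coherent $Y\subseteq M$. These factorisations form an inverse system of non-empty finite-dimensional affine spaces, and such a system has non-empty limit. So there is $\rho\colon M\to X$ with $e=e|_X\circ\rho$. The endomorphism $\rho|_X$ is not nilpotent, so it is invertible. Thus $X$ is a direct summand of $M$, and $M=X$.
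\end{proof}

The third rests on a known bound for the slopes of bundles receiving no morphism from a given bundle, see \cite{LP97}, which is easy to prove in the tubular case.

\begin{lemma}\label{saturate}
Let $M\in\Qcoh\X$ be torsion-free, and suppose that $\Hom(E,M)=0$ for some indecomposable vector bundle $E$. Then each coherent $Y\subseteq M$ lies in a coherent $X\subseteq M$ such that $X/Y$ has finite length and $M/X$ is torsion-free.
\end{lemma}

\begin{proof}
Let $\lambda$ be an ordinary point and $T=E(\vec{c})/\ell_\lambda E$. Let $F\subseteq M$ be an indecomposable vector bundle. The unique simple sheaf at $\lambda$ is a quotient of $F/\ell_\lambda F(-\vec{c})$ and a subsheaf of $\tau T$. So $\Ext^1(T,F)\neq0$ by Serre duality. The exact sequence
\[0=\Hom(E,F)\longrightarrow\Ext^1(T,F)\longrightarrow\Ext^1(E(\vec{c}),F)\]
and \ref{tubular}(i) now give $\mu(F)\leq\mu(E(\vec{c}))$. Hence $\deg X\leq\mu(E(\vec{c}))\rk X$ for every coherent $X\subseteq M$. Among the coherent $X$ with $Y\subseteq X\subseteq M$ and $\rk X=\rk Y$, choose one of largest degree. Since simple sheaves have positive degree, $M/X$ has no simple subsheaf.
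\end{proof}

\section{Separating morphisms by test functors}

Fix morphisms $f\colon A_f\to B_f$ and $g\colon A_g\to B_g$ in $\D$, with cones $C_f$ and $C_g$. A cohomological functor $H$ \textbf{separates} if $H(f)\neq0$ and $H(g)=0$. A quasi-coherent sheaf $M$ separates if $\Hom(-,M)$ does. This section is devoted to the following result.

\begin{proposition}\label{separate}
If some cohomological functor on $\D$ separates, then some test functor separates.
\end{proposition}

We may assume that $f\neq0$. Call a phase \textbf{critical} if it is an integer translate of a phase of $A_u$, $B_u$ or $C_u$, where $u\in\{f,g\}$. The critical phases form a subset of order type $\Z$, and consecutive critical phases $\alpha<\beta$ satisfy $\beta-1\leq\alpha$.

\begin{lemma}\label{cut}
Suppose that some cohomological functor separates. Then there are consecutive critical phases $\alpha<\beta$ and a filtered system $(X_i)$, contained either in $\D_{\{\beta\}}$ or in $\D_{(\alpha,\beta)}$, such that $\varinjlim\Hom(-,X_i)$ separates.
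\end{lemma}

\begin{proof}
Write the given functor as $H=\varinjlim\Hom(-,X_i)$, as in \S\ref{cohfun}. Let $P$ be an upward closed set of phases. Decompose $X_i=X_i'\oplus X_i''$, where $X_i'$ has its phases in $P$ and $X_i''$ has its phases outside $P$. By \ref{tubular}(i), $\Hom(X_i',X_j'')=0$ for all $i,j$. So the split exact sequences $0\to X_i'\to X_i\to X_i''\to0$ form a filtered system. Put $H'=\varinjlim\Hom(-,X_i')$ and $H''=\varinjlim\Hom(-,X_i'')$. For any morphism $u$, applying the additive functor $X\mapsto\im\Hom(u,X)$ and passing to the colimit gives an exact sequence
\[0\longrightarrow\im H'(u)\longrightarrow\im H(u)\longrightarrow\im H''(u)\longrightarrow0.\]
Hence $H'$ or $H''$ separates, and we may replace $(X_i)$ by $(X_i')$ or $(X_i'')$.

By \ref{tubular}(i) there are critical phases $\gamma<\delta$ such that $\Hom(B_f,X)=0$ for each indecomposable $X$ with phase outside $(\gamma,\delta]$. Make the above replacement for $P=\{\varepsilon:\varepsilon\geq\beta\}$ and $P=\{\varepsilon:\varepsilon>\beta\}$, for each of the finitely many critical $\beta\in[\gamma,\delta]$. The resulting system is as required, unless its phases all lie outside $(\gamma,\delta]$. But then the functor would vanish on $B_f$ and could not separate.
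\end{proof}

\begin{lemma}\label{torsion}
If a torsion sheaf $M\in\Qcoh\X$ separates, then some test functor separates.
\end{lemma}

\begin{proof}
Choose $x\colon B_f\to M$ with $xf\neq0$. Consider the subsheaves $N\subseteq M$ such that $\Hom(g,M/N)=0$ and $xf$ has non-zero image in $\Hom(A_f,M/N)$. Both conditions pass to unions of chains, so there is a maximal such $N$. Then $M/N$ is indecomposable: in any decomposition into two summands, one summand inherits both conditions. We may therefore assume that $M$ is indecomposable.

If $M$ is coherent then $H=\Hom(-,M)$ is a test functor. Otherwise, by \ref{indec}, $H$ vanishes on $(\coh\X)[n]$ for $n\neq0$ and is exact on $\coh\X$. So, putting $I_u=\im h^0(u)$, we have $\im H(u)\cong H(I_u)$ for $u=f,g$. The coherent sheaves killed by $H$ thus form a Serre subcategory containing $I_g$ but not $I_f$. By \ref{stalk} there is an exact functor $L\colon\coh\X\to\fg V$ which kills $I_g$ but not $I_f$. The test functor $Z\mapsto L(h^0Z)^*$ separates.
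\end{proof}

\begin{lemma}\label{torsionfree}
Let $\alpha<\beta$ be consecutive critical phases with $\beta=(0,\infty)$, and let $M=\varinjlim X_i$ be a filtered colimit of vector bundles in $\D_{(\alpha,\beta)}$. If $M$ separates, then some test functor separates.
\end{lemma}

\begin{proof}
Put $H=\Hom(-,M)$. By \ref{tubular}(i),
\begin{equation}\label{vanish}
H(Z)=0\quad\text{for indecomposable $Z$ with $\ph Z\leq\alpha-1$ or $\ph Z\geq\beta$.}
\end{equation}
In particular $M$ is torsion-free. We work in the heart
\[\A=(\coh\X)^\vee=\D_{[\beta-1,\beta)},\]
whose objects are the direct sums of a vector bundle and an object of the Serre subcategory $\A_0=(\coh_0\X)[-1]$. Its homological functor $h\colon\D\to\A$ is given by $hZ=(h^0(Z^\vee))^\vee$, and it picks out the summands of $Z$ lying in $\A$. For $u\in\{f,g\}$ let $I_u$ be the image of $h(u)$ in $\A$. We claim that
\begin{equation}\label{image}
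\im H(u)\cong H(I_u).
\end{equation}

There is no critical phase strictly between $\alpha-1$ and $\beta-1$. So, by \eqref{vanish}, $H$ kills the indecomposable summands of $A_u$ and $B_u$ outside $\A$, and $\im H(u)\cong\im H(h(u))$. Let $K$ and $Q$ be the kernel and cokernel of $h(u)$ in $\A$. There are exact sequences
\[H(K[1])\to H(I_u)\to H(hA_u),\qquad H(hB_u)\to H(I_u)\to H(Q[-1]).\]
The phases of $K[1]$ are at least $\beta$, so $H(K[1])=0$. The object $Q$ embeds in $hC_u$, whose phases are critical and less than $\beta$, hence at most $\alpha$. By \ref{tubular}(i) the phases of $Q$ are also at most $\alpha$, so $H(Q[-1])=0$. This proves \eqref{image}. Thus $H(I_g)=0$ and $H(I_f)\neq0$.

\medskip
\textbf{Case 1}: $I_g\in\A_0$.

By \eqref{vanish}, $H$ vanishes on $\A_0[1]$ and $\A_0[-1]$, so it is exact on $\A_0$. The objects of $\A_0$ killed by $H$ therefore form a Serre subcategory of $\A$ containing $I_g$ but not $I_f$. Dualising and applying \ref{stalk}, we get an exact functor $L\colon\coh\X\to\fg V$ which kills $I_g^\vee$ but not $I_f^\vee$. Since $I_u^\vee\cong\im h^0(u^\vee)$, the test functor $Z\mapsto L(h^0(Z^\vee))$ separates.

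\medskip
\textbf{Case 2}: $I_g$ has an indecomposable vector bundle $E$ as a direct summand.

Then $\Hom(E,M)=0$. Choose $x\colon B_f\to M$ with $xf\neq0$. It factors through some $X_i$; let $Y$ be the image of $X_i$ in $M$, and take $Y\subseteq X\subseteq M$ as in \ref{saturate}. We show that the test functor $\Hom(-,X)$ separates. As $x$ factors through $X$, we have $\Hom(f,X)\neq0$.

Since $X$ is a vector bundle and $X/Y$ has finite length, $X_i$ maps non-trivially to each indecomposable summand of $X$. So $X\in\D_{(\alpha,\beta)}$, and \eqref{vanish} also holds for $\Hom(-,X)$. Let $Z$ be an indecomposable summand of $A_g$. If $Z\notin\A$ then, its phase being critical, $\Hom(Z,X)=0$. If $Z\in\A$ then $\Hom(Z,(M/X)[-1])=0$: this is clear when $Z$ is a vector bundle, and it holds for $Z\in\A_0$ because $M/X$ is torsion-free. In both cases $\Hom(Z,X)\to\Hom(Z,M)$ is injective. So $\Hom(A_g,X)$ embeds in $\Hom(A_g,M)$, and $\Hom(g,M)=0$ forces $\Hom(g,X)=0$.
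\end{proof}

\begin{proof}[Proof of \ref{separate}]
Take $\alpha$, $\beta$ and $(X_i)$ as in \ref{cut}. Applying an autoequivalence from \ref{tubular}(ii) to $f$, $g$ and the $X_i$, we may assume that $\beta=(0,\infty)$. The phases $\alpha<\beta$ are still consecutive critical phases, and a separating test functor can be transported back along the autoequivalence. Now either every $X_i$ is a finite length sheaf or, as $\beta-1\leq\alpha$, every $X_i$ is a vector bundle in $\D_{(\alpha,\beta)}$. The colimit $M=\varinjlim X_i$ in $\Qcoh\X$ separates, so \ref{torsion} or \ref{torsionfree} applies.
\end{proof}

\section{Decidability over tubular algebras}

We now return to modules and deduce the two theorems of the introduction.

\begin{theorem}\label{density}
Let $R$ be a tubular algebra over an algebraically closed field. A sentence which holds in some $R$-module holds in a finite direct sum of test modules.
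\end{theorem}

\begin{proof}
By \ref{BM} and disjunctive normal form, we may assume that the sentence says that certain pairs $\phi_1/\psi_1,\dots,\phi_n/\psi_n$ are open and that finitely many other pairs are closed. Let $f_i$ be the morphism attached to $\phi_i/\psi_i$ by \ref{translate}, and let $g$ be the direct sum of the morphisms attached to the other pairs.

A model of the sentence gives a cohomological functor on $\Db(\fg R)$ which kills $g$ and none of the $f_i$. By \ref{tubular} and \ref{separate}, for each $i$ there is a test functor $H_i$ which kills $g$ but not $f_i$. By \ref{translate}, the sentence holds in the direct sum of the test modules $H_1(R),\dots,H_n(R)$.
\end{proof}

\begin{theorem}\label{main}
Every tubular algebra $R$ over a recursive algebraically closed field has decidable theory of modules.
\end{theorem}

\begin{proof}
Let $\sigma$ be a sentence. Search the formal proofs from the axioms for $R$-modules until one appears which ends in $\sigma\leftrightarrow\chi$, where $\chi$ is a boolean combination of sentences ``$\phi/\psi$ is open''. This search terminates by \ref{BM}. By \ref{effective} we can list the finite direct sums of test modules and evaluate $\chi$ in each of them.

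Now run two searches in parallel: one for a proof of $\sigma$, and one for a finite direct sum of test modules in which $\chi$ fails. If $\sigma$ holds in all $R$-modules then the first search, and only the first, succeeds. If it does not then, by \ref{density} applied to $\neg\sigma$, the second search, and only the second, succeeds.
\end{proof}

\begin{remark}
The algebra $R$ entered only through the equivalence in \ref{tubular}. So \ref{density} and \ref{main} hold for every finite-dimensional algebra derived equivalent to a tubular algebra. Neither $\X$ nor the equivalence is ever computed: over a fixed recursive field, one algorithm, taking as input $\sigma$ and the structure constants of $R$, works for all these algebras.
\end{remark}

\end{document}
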